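\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathds{1}}
\renewcommand{\d}{\,{\rm d}}

\title[A short proof of nonexistence in molecular TFDW theory]{A short proof of nonexistence in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the Thomas-Fermi-Dirac-von Weizs\"acker functional of a molecule has no minimizer at large electron number, a result first obtained by Nam and Van Den Bosch for small nuclear charges. The proof integrates one localization estimate over the level sets of a Lipschitz function. It yields an explicit threshold for all nuclear charges and positions, and it also covers every external potential decaying at least as fast as the Coulomb potential.
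\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Atoms and molecules are observed to hold very few electrons beyond those needed for neutrality. The reason should be electrostatic: once the net charge is sufficiently negative, some of the electrons can lower the energy by leaving. To prove this is the \emph{ionization problem}. For the many-body Schr\"odinger theory we refer to \cite{Lieb-84}, the review \cite{Nam-22} and the recent preprint \cite{OpenAI-26}. Results in approximate models include \cite{BenLie-85} for Thomas-Fermi-von Weizs\"acker theory and \cite{Solovej-03} for Hartree-Fock theory.

This note concerns the Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) model. For $m>0$, let
\begin{equation}\label{eq:problem}
I_V(m)=\inf\Big\{\cE_V(u)\,:\,u\in H^1(\R^3),\ \int_{\R^3}|u|^2=m\Big\},
\end{equation}
where
\begin{multline*}
\cE_V(u)=\int_{\R^3}\Big(c_{\rm TF}|u|^{10/3}-c_{\rm D}|u|^{8/3}+c_{\rm W}|\nabla u|^2+V|u|^2\Big)\\
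+\frac12\iint_{\R^3\times\R^3}\frac{|u(x)|^2|u(y)|^2}{|x-y|}\d x\d y
\end{multline*}
and $c_{\rm TF},c_{\rm D},c_{\rm W}>0$ are fixed. A molecule with $J$ nuclei of charges $Z_j\ge0$ at the points ${\bf r}_j\in\R^3$ is described by
\begin{equation}\label{eq:V}
V(x)=-\sum_{j=1}^J\frac{Z_j}{|x-{\bf r}_j|},\qquad Z:=\sum_{j=1}^JZ_j .
\end{equation}
The electron number $m$ and the charges may be any real numbers in the stated ranges. The origin of the various terms is explained in \cite{Lieb-81}.

Minimizers exist for $m\le Z$ by a theorem of Lions \cite{Lions-87}. Nonexistence for large $m$ was proved by Lu and Otto \cite{LuOtt-14} when $V\equiv0$, and by Nam and Van Den Bosch \cite[Theorem 1]{NamBos-17} when $Z$ is small. Frank, Nam and Van Den Bosch \cite{FraNamBos-18} then showed that atomic minimizers satisfy $m\le Z+C$, and they pointed out that their method gives a finite bound for every molecule. Recently, Chen and Y.~Wu \cite{CheWu-26} proved $m\le Z+o(Z)$ for two nuclei, and S.~Wu \cite{Wu-26} proved $m\le Z+C_J$ for any number of nuclei.

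Our aim is a simple proof of the theorem of Nam and Van Den Bosch. We obtain it in the following form.

\begin{theorem}[Nonexistence for molecules]\label{thm:molecule}
Let $V$ be given by \eqref{eq:V} and put $\gamma=c_{\rm D}\sqrt{c_{\rm W}/c_{\rm TF}}$. If $I_V(m)$ has a minimizer, then
\[
m<40J^2(Z+\gamma).
\]
In particular, for any $Z_{\rm c}>0$, there is no minimizer when
\[
Z\le Z_{\rm c}\quad\text{and}\quad m\ge M_{\rm c}:=40J^2(Z_{\rm c}+\gamma).
\]
\end{theorem}

In \cite{NamBos-17}, $Z_{\rm c}$ is small, and the constants are obtained for a fixed number of nuclei at fixed positions. Here $Z_{\rm c}$ is arbitrary and the positions play no role. The dependence on $J$ cannot be removed, as we show in the appendix. For large $Z$, the main result of \cite{Wu-26} is stronger than Theorem~\ref{thm:molecule}; our contribution is the proof.

The strategy is to cut a minimizer into two pieces, send one of them to infinity, and integrate the resulting inequality over the position of the cut. The estimate for a single cut is that of \cite[Lemma~6]{NamBos-17}. The idea of integrating over cuts is due to Frank, Killip and Nam \cite{FraKilNam-16}, and it was brought to TFDW theory in \cite[Section~3]{FraNamBos-18}. Sorting the electrons by their nearest nucleus is done in \cite{CheWu-26,Wu-26}.

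The shortest earlier proof known to us for general molecules is that of the preliminary bound $m\le C_J(Z+1)$ in \cite[Lemmas~2.1--2.3]{Wu-26}. It pulls back half-spaces by vector-valued maps adapted to the nuclei and averages over the sphere of directions. As in \cite{FraNamBos-18,CheWu-26}, the repulsion of electrons lying in the transition layer of the cut is discarded. This produces an error proportional to the Coulomb self-energy, which is then controlled by the Hardy-Littlewood-Sobolev inequality, a Coulomb interpolation inequality and an energy bound of Thomas-Fermi type.

We observe that this error can be avoided. The inequality $a(1-b)\ge a-b$ for $a,b\in[0,1]$ bounds the repulsion across a smooth cut from below by a difference, and the integral of this difference over the position of the cut can be computed exactly. The result, Lemma~\ref{lem:level}, holds for the level sets of any nonnegative Lipschitz function. Consequently, no estimate of the self-energy is needed, and the only a priori information we use is a bound on the nuclear attraction that comes from the uncertainty principle. The geometry of the molecule is handled by taking the minimum of a coordinate function and the distance to the nuclei. There is no limiting procedure at the nuclei and no spherical average.

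The same lemma applies to general potentials. The next statement contains \cite[Theorems 2 and 3\,(ii)]{NamBos-17}, which treat short-range potentials and radial minimizers.

\begin{theorem}[Nonexistence for Coulomb-type potentials]\label{thm:general}
Let $V\in L^{3/2}_{\rm loc}(\R^3)$ be real-valued with $\limsup_{|x|\to\infty}|xV(x)|<\infty$. Then $I_V(m)$ has no minimizer for all sufficiently large $m$.
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:general} contains two standard estimates, with their proofs. The level set estimate is derived in Section~\ref{sec:level}. Theorems~\ref{thm:molecule} and~\ref{thm:general} are deduced from it in Sections~\ref{sec:molecule} and~\ref{sec:coulomb}. These sections quote no result on the TFDW model. The appendix is a complement on the role of $J$ and is not used in the proofs of the theorems.

\section{General estimates}\label{sec:general}

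In this section and the next, $V\in L^{3/2}_{\rm loc}(\R^3)$ is real-valued and tends to $0$ at infinity. We write $\|\cdot\|$ for the $L^2$ norm, $a_+=\max\{a,0\}$, and
\[
D(\rho,\sigma)=\frac12\iint\frac{\rho(x)\sigma(y)}{|x-y|}\d x\d y .
\]
In terms of $\rho=|u|^2$, the Thomas-Fermi and Dirac terms together equal $\int\rho\,G(\rho^{1/3})$, where $G(s)=c_{\rm TF}s^2-c_{\rm D}s$. For $0\le s\le t$ we have $t^2-s^2\ge(t-s)^2$, and so
\begin{equation}\label{eq:G}
G(s)-G(t)\le c_{\rm D}(t-s)-c_{\rm TF}(t-s)^2\le\kappa:=\frac{c_{\rm D}^2}{4c_{\rm TF}} .
\end{equation}
The case $s=0$ gives $G\ge-\kappa$.

We use Sobolev's inequality and the Coulomb uncertainty principle
\begin{equation}\label{eq:uncertainty}
\int\frac{|w(x)|^2}{|x-y|}\d x\le\|w\|\,\|\nabla w\|,\qquad w\in H^1(\R^3),\ y\in\R^3,
\end{equation}
which follows from $\operatorname{div}(x/|x|)=2/|x|$ by an integration by parts. They show that $\cE_V$ is continuous on $H^1(\R^3)$. Since $V$ is the sum of a bounded function and a function of arbitrarily small $L^{3/2}$ norm, there is also a constant $B\ge0$ such that
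\begin{equation}\label{eq:B}
2\int|V||w|^2\le c_{\rm W}\|\nabla w\|^2+B\|w\|^2,\qquad w\in H^1(\R^3).
\end{equation}
For the potential \eqref{eq:V}, the left side is at most $2Z\|w\|\|\nabla w\|$ by \eqref{eq:uncertainty}, so we may take $B=Z^2/c_{\rm W}$.

The following two lemmas are versions of \cite[Lemmas 4 and 5]{NamBos-17}.

\begin{lemma}[Binding inequality]\label{lem:binding}
If $v,w\in H^1(\R^3)$ and $\|v\|^2+\|w\|^2=m$, then $I_V(m)\le\cE_V(v)+\cE_0(w)$.
\end{lemma}

\begin{proof}
By density and continuity, we may suppose that $v$ and $w$ have compact supports. For large $|y|$, the function $v+w(\cdot-y)$ has mass $m$ and energy
\[
\cE_V(v)+\cE_0(w)+\int V|w(\cdot-y)|^2+2D\big(|v|^2,|w(\cdot-y)|^2\big).
\]
The last two terms tend to $0$ as $|y|\to\infty$.
\end{proof}

\begin{lemma}[Attraction estimate]\label{lem:attraction}
If $u$ is a minimizer for $I_V(m)$, then
\[
\int|V||u|^2\le(B+\kappa)m .
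\]
\end{lemma}

\begin{proof}
Take $v=0$ and $w=\ell^{3/2}u(\ell\,\cdot)$ in Lemma~\ref{lem:binding}. Since $\cE_0(w)\to0$ as $\ell\to0$, we get $\cE_V(u)\le0$. Now $G\ge-\kappa$ and \eqref{eq:B} give
\begin{equation}\label{eq:energy}
0\ge\cE_V(u)\ge c_{\rm W}\|\nabla u\|^2-\int|V||u|^2-\kappa m\ge\int|V||u|^2-(B+\kappa)m,
\end{equation}
as claimed.
\end{proof}

\section{Level set estimate}\label{sec:level}

Here is the main step of the proof.

\begin{lemma}[Level set estimate]\label{lem:level}
Let $u$ be a minimizer for $I_V(m)$ and let $\rho=|u|^2$. For every $L$-Lipschitz function $f:\R^3\to[0,\infty)$,
\begin{equation}\label{eq:level}
\frac12\iint\frac{|f(x)-f(y)|}{|x-y|}\rho(x)\rho(y)\d x\d y\le\int|V|\Big(f+\frac12\Big)\rho+Am,
\end{equation}
where $A=\kappa+\pi^2c_{\rm W}L^2/4$.
\end{lemma}

\begin{proof}
{\bf Step 1.} (One cut) For $t>-1$, set
\[
\theta_t=\frac\pi2\min\{1,(f-t)_+\},\qquad\chi_t=\cos\theta_t,\qquad\eta_t=\sin\theta_t .
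\]
Outside the layer $\Omega_t=\{t<f<t+1\}$, one of $\chi_t,\eta_t$ equals $1$ and the other equals $0$, and $\nabla\theta_t=0$ almost everywhere. From $\chi_t^2+\eta_t^2=1$ we obtain
\[
|\nabla(\chi_tu)|^2+|\nabla(\eta_tu)|^2=|\nabla u|^2+|\nabla\theta_t|^2\rho\le|\nabla u|^2+\frac{\pi^2L^2}{4}\1_{\Omega_t}\rho
\]
and, using \eqref{eq:G} on $\Omega_t$,
\[
\chi_t^2\rho\,G\big((\chi_t^2\rho)^{1/3}\big)+\eta_t^2\rho\,G\big((\eta_t^2\rho)^{1/3}\big)\le\rho\,G(\rho^{1/3})+\kappa\1_{\Omega_t}\rho .
\]
We insert these two bounds into $\cE_V(u)\le\cE_V(\chi_tu)+\cE_0(\eta_tu)$, which holds by Lemma~\ref{lem:binding}. After expanding $D(\rho,\rho)$ with $\rho=\chi_t^2\rho+\eta_t^2\rho$, we are left with
\begin{equation}\label{eq:cut}
\iint\frac{\eta_t(x)^2\chi_t(y)^2}{|x-y|}\rho(x)\rho(y)\d x\d y\le\int|V|\eta_t^2\rho+A\int_{\Omega_t}\rho .
\end{equation}

\noindent{\bf Step 2.} (Integration over the level) Since $f\ge0$ and $\int_0^1\sin^2(\pi s/2)\d s=1/2$, we have for every $x$
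\[
\int_{-1}^\infty\1_{\Omega_t}(x)\d t=1,\qquad\int_{-1}^\infty\eta_t(x)^2\d t=f(x)+\frac12 .
\]
Thus the right side of \eqref{eq:cut} integrates to the right side of \eqref{eq:level}. On the left side, the numerator is nonnegative and satisfies
\[
\eta_t(x)^2\chi_t(y)^2=\eta_t(x)^2\big(1-\eta_t(y)^2\big)\ge\eta_t(x)^2-\eta_t(y)^2 .
\]
Its integral over $t>-1$ is therefore at least $(f(x)-f(y))_+$. Tonelli's theorem and symmetrization in $x$ and $y$ give \eqref{eq:level}.
\end{proof}

We will apply the lemma once for each of the six vectors $\nu\in\{\pm{\bf e}_1,\pm{\bf e}_2,\pm{\bf e}_3\}$, where ${\bf e}_1,{\bf e}_2,{\bf e}_3$ is the standard basis, and use
\begin{equation}\label{eq:six}
\sum_\nu\big|(\nu\cdot x)_+-(\nu\cdot y)_+\big|=\sum_{i=1}^3|x_i-y_i|\ge|x-y| .
\end{equation}

\section{Molecules: Proof of Theorem \ref{thm:molecule}}\label{sec:molecule}

\begin{proof}[Proof of Theorem \ref{thm:molecule}]
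Let $u$ be a minimizer, $\rho=|u|^2$, and $\delta(x)=\min_j|x-{\bf r}_j|$. The $J$ sets $\{x:\delta(x)=|x-{\bf r}_j|\}$ cover $\R^3$, so one of them, say $\Gamma$, satisfies $\int_\Gamma\rho\ge m/J$. We place the origin at the corresponding nucleus. For $L>0$, consider the six $L$-Lipschitz functions
\[
f_\nu(x)=L\min\{\delta(x),(\nu\cdot x)_+\} .
\]
We have $|V|f_\nu\le L|V|\delta\le LZ$ almost everywhere. On $\Gamma$ we have $\delta(x)=|x|$, and hence $f_\nu(x)=L(\nu\cdot x)_+$.

Sum \eqref{eq:level} over these six functions. On the left, keep only $x,y\in\Gamma$ and use \eqref{eq:six}. On the right, use Lemma~\ref{lem:attraction} with $B=Z^2/c_{\rm W}$. This gives
\[
\frac L2\Big(\frac mJ\Big)^2\le6m\Big(LZ+\frac{Z^2}{2c_{\rm W}}+\frac{3\kappa}2+\frac{\pi^2c_{\rm W}L^2}{4}\Big),
\]
which is an upper bound on $m$ for any choice of $L$. To get the stated constant, note that $\kappa=\gamma^2/(4c_{\rm W})$, so the two middle terms in the bracket add up to at most $(Z+\gamma)^2/(2c_{\rm W})$. With $L=(Z+\gamma)/(2c_{\rm W})$ we conclude that
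\[
m\le12J^2\Big(2+\frac{\pi^2}8\Big)(Z+\gamma)<40J^2(Z+\gamma).\qedhere
\]
\end{proof}

\section{Coulomb-type potentials: Proof of Theorem \ref{thm:general}}\label{sec:coulomb}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By assumption, there are $a,R>0$ such that $|xV(x)|\le a$ for $|x|\ge R$. Hence $|xV(x)|\le a+R|V(x)|$ for all $x$. If a minimizer exists, sum \eqref{eq:level} over the six functions $f_\nu(x)=(\nu\cdot x)_+\le|x|$, for which $L=1$. By \eqref{eq:six} and Lemma~\ref{lem:attraction},
\[
\frac{m^2}2\le6m\Big(a+\Big(R+\frac12\Big)(B+\kappa)+\kappa+\frac{\pi^2c_{\rm W}}4\Big).
\]
So $m$ is bounded by a constant depending only on $V$, $c_{\rm TF}$, $c_{\rm D}$ and $c_{\rm W}$.
\end{proof}

\appendix
\section*{Appendix. Dependence on the number of nuclei}

We show that $M_{\rm c}$ in Theorem~\ref{thm:molecule} must grow with $J$, however small $Z_{\rm c}$ is. The reason is that each of many weak, distant nuclei can hold its own cluster of electrons. In particular, the $J$-independent bound stated for density-matrix functionals in \cite[Corollary 3.3]{Goto-21} has no analogue in TFDW theory.

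\begin{proposition}[Many weak nuclei]\label{prop:J}
For every $Z>0$ there is $c>0$ with the following property. For every $J\ge1$, there is a potential \eqref{eq:V} with $J$ nuclei and total charge $Z$ such that $I_V(m)$ has a minimizer for some $m\ge cJ$.
\end{proposition}

This is an existence statement, and for it we quote three facts from \cite[Lemmas 5, 9 and 16, and the last remark of the appendix]{NamBos-17}. We set $I_0(0)=0$.
\begin{itemize}
\item[(a)] The function $I_0(m)/m$ is continuous and negative on $(0,\infty)$, and it tends to $0$ as $m\to0$.
\item[(b)] Every $m>0$ is a finite or countable sum of masses $m_k>0$ such that $I_0(m)=\sum_kI_0(m_k)$ and each $I_0(m_k)$ has a minimizer.
\item[(c)] For $V$ as in \eqref{eq:V} with $Z>0$ and every $M>0$, there is $m\in(0,M]$ such that $I_V(M)=I_V(m)+I_0(M-m)$ and $I_V(m)$ has a minimizer.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:J}]
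Let $e_*=\inf_{m>0}I_0(m)/m$. By (b) and Theorem~\ref{thm:molecule} with $V\equiv0$, the infimum may be restricted to $m\le40\gamma$, so it is attained by (a). Applying (b) at the optimal mass, we find $v\in H^1(\R^3)$ with $\mu:=\|v\|^2>0$ and $\cE_0(v)=e_*\mu$. Put $b=\int|v(x)|^2|x|^{-1}\d x>0$.

Given $J$, take $Z_j=Z/J$ and ${\bf r}_j=2dj\,{\bf e}_1$ with $d\ge J$. Choose a compactly supported function of mass $\mu$ close to $v$ in $H^1(\R^3)$, and center one copy of it at each nucleus. If the approximation is good enough and $d$ is then taken large enough, this trial state gives
\[
I_V(J\mu)\le e_*J\mu-\frac{bZ}2 .
\]
Apply (c) with $M=J\mu$, and let $u$ be the resulting minimizer, of mass $m$. By the definition of $e_*$,
\[
I_V(J\mu)=\cE_0(u)-\int|V||u|^2+I_0(J\mu-m)\ge e_*J\mu-\int|V||u|^2 .
\]
Hence $\int|V||u|^2\ge bZ/2$.

On the other hand, every point is at distance less than $d$ from at most one nucleus. Since $d\ge J$,
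\[
|V(x)|\le\frac ZJ\Big(2+\sum_{j=1}^J\frac{\1(|x-{\bf r}_j|<1)}{|x-{\bf r}_j|}\Big).
\]
The unit balls around the nuclei are disjoint, so the inequalities of H\"older and Sobolev on each ball give $\int|V||u|^2\le C(Z/J)\|u\|_{H^1}^2$ with a universal constant $C$. Finally, \eqref{eq:energy} and Lemma~\ref{lem:attraction} give $c_{\rm W}\|\nabla u\|^2\le(Z^2/c_{\rm W}+2\kappa)m$. Together, these bounds show that $m\ge cJ$ with $c>0$ independent of $J$.
\end{proof}

\end{document}
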